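\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{copieri}{The co-Pieri rule}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gb}{\overline{g}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\title{A ribbon rule and sums of squares for stable Kronecker coefficients}
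\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The {\sf Kronecker coefficients} $g(\lambda,\nu,\mu)$ are the multiplicities in a tensor product of two simple modules for a symmetric group. To find a positive rule for them is Problem 10 on Stanley's list \cite{Sta00}. If we attach long first rows to three arbitrary partitions, the coefficient eventually stops depending on the lengths of these rows. Its limit is the {\sf stable Kronecker coefficient} $\gb(\lambda,\nu,\mu)$. The stable coefficients include the Littlewood--Richardson coefficients, and in fact all Kronecker coefficients \cite{IP}. The usual formal meaning of a positive rule is membership of $\SP$: the coefficient should count objects of polynomial size which can be recognised in polynomial time. Throughout this paper partitions are given in unary.

Our starting point is a theorem of Bowman, De Visscher and Enyang \cite{BDE}. Put $s=|\mu|$ and
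\[
s_0=\max\{|\lambda/(\lambda\cap\nu)|,\ |\nu/(\lambda\cap\nu)|\},\qquad
m=\min_{1\le i<\max\{\ell(\lambda),\ell(\nu)\}}\big(\min\{\lambda_i,\nu_i\}-\max\{\lambda_{i+1},\nu_{i+1}\}\big),
\]
where an empty minimum is $\infty$. Their {\sf co-Pieri triples} satisfy $s=1$ or $s\le s_0+m$. A triple has {\sf maximal depth} if $|\nu|=|\lambda|+s$.

\begin{copieri}[\cite{BDE}]
For co-Pieri triples and triples of maximal depth, $\gb(\lambda,\nu,\mu)$ counts certain semistandard tableaux of weight $\mu$ with lattice reading word.
\end{copieri}

The strongest rules of a different kind restrict the shape of one partition and leave the other two free. Blasiak \cite{Bla} treated hooks (see also \cite{Liu}). Very recently Lauda and Panova \cite{LP} treated partitions with two rows. Both rules pass to the stable coefficients through a formula of Littlewood. When the restricted partition has three rows we know of no earlier positive formula, nor of a proof that positivity of the coefficient lies in $\NP$.

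In this paper we extend all of these families at once. A {\sf valley} for $(\lambda,\nu,s)$ is a chain of partitions
\[
\lambda\supseteq\alpha\supseteq\delta\subseteq\beta\subseteq\nu
\qquad\text{with}\qquad |\alpha|=|\beta|,\quad |\lambda|+|\nu|-|\alpha|-|\delta|=s .
\]
Its {\sf sides} are the skew shapes $\alpha/\delta$ and $\beta/\delta$. A {\sf ribbon} is a skew shape, not necessarily connected, with no $2\times2$ block. A {\sf line} is a row or a column. Fix $k\ge2$ and consider the following conditions on a pair of skew shapes:
\begin{itemize}
\item[(a)] both are ribbons;
\item[(b)] one of them can be covered by two lines;
\item[(c)] each of them can be covered by $k$ lines;
\item[(d)] one of them has at most $k$ rows, or at most $k$ columns.
\end{itemize}
Take all pairs formed by a connected component of $\alpha/\delta$ and a connected component of $\beta/\delta$, over all valleys. We call $(\lambda,\nu,s)$, and also $(\lambda,\nu,\mu)$, a {\sf ribbon triple} if every such pair satisfies (a). We call it {\sf $k$-tame} if every pair satisfies one of (a)--(c), and {\sf $k$-narrow} if every pair satisfies one of (a)--(d).

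\begin{main}
Fix $k\ge2$.
\begin{enumerate}
\item For a ribbon triple, $\gb(\lambda,\nu,\mu)$ is the number of semistandard valley tableaux of weight $\mu$ whose reading word is a lattice permutation. All co-Pieri triples and all triples of maximal depth are ribbon triples.
\item On $k$-tame triples, $\gb(\lambda,\nu,\mu)$ is in $\SP$.
\item There are positive integers $N_k(s)$, computable in time polynomial in $s$, such that $N_k(s)\,\gb(\lambda,\nu,\mu)$ is in $\SP$ on $k$-narrow triples. In particular, positivity of $\gb$ on these triples is in $\NP$.
\end{enumerate}
\end{main}

Part (3) comes from an identity for the ordinary Kronecker coefficients (Theorem \ref{norm}). For all $\lambda,\nu,\mu\vdash n$ we construct from a single $n\times n$ determinant an integer polynomial $P_{\lambda\nu\mu}$ such that
\[
\|P_{\lambda\nu\mu}\|^2=H_\lambda H_\nu H_\mu^2\; g(\lambda,\nu,\mu),
\]
where $H$ denotes the product of hook lengths. If $\mu$ has at most $k$ rows, then $P_{\lambda\nu\mu}$ can be evaluated in polynomial time, whatever $\lambda$ and $\nu$ are. An explicit multiple of $g(\lambda,\nu,\mu)$ is then a sum of nonnegative integers, each computable in polynomial time. Moreover, \emph{positivity of a Kronecker coefficient with one partition of bounded length can be decided in randomised polynomial time} (Corollary \ref{RP}). Lauda and Panova ask whether this problem is $\NP$-hard for two rows. It is not $\NP$-hard for any fixed number of rows, unless $\RP=\NP$. Without a bound on the length it is $\NP$-hard \cite{IMW}.

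\medskip\noindent\textbf{Special cases.} The following families are checked in Section \ref{valleys}.
\begin{itemize}
\item[$(i)$] Every triple with $s<s_0+k(m+1)$ is $k$-tame. Putting $k=1$ in this inequality gives the co-Pieri range.
\item[$(ii)$] If $s=s_0$ and both $\lambda/(\lambda\cap\nu)$ and $\nu/(\lambda\cap\nu)$ are ribbons, we have a ribbon triple. The co-Pieri rule needs both shapes to be horizontal strips.
\item[$(iii)$] Let $\lambda=\nu=(dl,\dots,2d,d)$ with $l\geq2$. The co-Pieri rule covers $s\le d$. The triple is a ribbon triple for $s\le d+3$, and is $k$-tame for $s\le k(d+1)$.
\item[$(iv)$] Suppose that $\lambda_i-\lambda_{i+k}+k\ge s$ whenever $i+k\le\ell(\lambda)$, and let $\nu$ be arbitrary. Then the triple is $k$-narrow, and it is $2$-tame if $k=2$. This includes every triple with $\ell(\lambda)\le k$.
\end{itemize}

The statement one would most like is that $\gb$ is in $\SP$ on all triples. We do not prove or disprove it, and we have not been able to remove the factor $N_k(s)$ from part (3). By Proposition \ref{limit}, these two problems are equivalent to Stanley's problem and to its case of one partition of bounded length, respectively. We also stress that only part (1) is a tableau rule. In parts (2) and (3) some of the objects carry an integer label whose range is computed by a polynomial time algorithm.

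\medskip\noindent\textbf{Structure of the paper.}
Section \ref{background} collects the results that we quote. In Section \ref{valleys} we write $\gb$ as a sum over valleys and verify the special cases. Sections \ref{ribbon}, \ref{tame} and \ref{narrow} prove the three parts of the Main Theorem in turn. A reader interested only in the determinantal identity may go straight to Section \ref{narrow}. Section \ref{examples} contains examples.

\section{Kronecker products and known positive rules}\label{background}

\subsection{The Littlewood--Richardson rule}
We follow the notation of \cite{Mac} for symmetric functions, and write $s_C$ for the Schur function of a skew shape $C$. It is the product of the Schur functions of the components of $C$. A {\sf constituent} of $C$ is a partition $\rho$ with $\langle s_C,s_\rho\rangle>0$. The {\sf reverse reading word} of a tableau lists its entries from right to left along the rows, top row first. A word is a {\sf lattice permutation} if each initial segment has at least as many letters $i$ as letters $i+1$, for every $i$.

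\begin{thm}[{\cite[I.9]{Mac}}]\label{LR}
The number $\langle s_{C_1}\cdots s_{C_r},s_\mu\rangle$ counts the tuples of semistandard tableaux of shapes $C_1,\dots,C_r$ whose reverse reading words concatenate to a lattice permutation of weight $\mu$.
\end{thm}

\subsection{The Kronecker coefficients}
For $\lambda,\nu,\mu\vdash n$ we have
\[
g(\lambda,\nu,\mu)=\langle s_\lambda*s_\nu,s_\mu\rangle=\frac1{n!}\sum_{\pi\in\Sym_n}\chi^\lambda(\pi)\chi^\nu(\pi)\chi^\mu(\pi).
\]
This is symmetric in the three partitions and is unchanged when two of them are conjugated. The product $*$ of functions of different degrees is zero. Let $\Delta$ be the coproduct. It is a ring homomorphism, and $\Delta s_{\lambda/\delta}=\sum_\alpha s_{\alpha/\delta}\otimes s_{\lambda/\alpha}$. Littlewood \cite{Lit56} showed that
\begin{equation}\label{split}
(f_1f_2)*f=\sum (f_1*f')(f_2*f'')\qquad\text{where }\Delta f=\sum f'\otimes f''.
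\end{equation}
Put $\lambda_{[n]}=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. By \cite{BOR}, we have $\gb(\lambda,\nu,\mu)=g(\lambda_{[n]},\nu_{[n]},\mu_{[n]})$ once $n\ge2(|\lambda|+|\nu|+|\mu|)$.

\begin{thm}[{\cite[Theorem IX]{Lit58}}; see also \cite{BDO}]\label{Littlewood}
Let $s_\rho^\perp$ be the adjoint of multiplication by $s_\rho$. Then
\[
\sum_\mu\gb(\lambda,\nu,\mu)s_\mu=\sum_{\delta,\epsilon,\zeta}\big(s_\epsilon^\perp s_{\lambda/\delta}*s_\zeta^\perp s_{\nu/\delta}\big)\,s_\epsilon s_\zeta .
\]
\end{thm}

\subsection{Positive rules}
For a word or permutation $y=y_1\cdots y_t$ let $\Des y=\{p\mid y_p>y_{p+1}\}$. For $K\subseteq\{1,\dots,t-1\}$ let $r_K$ be the sum of the monomials $x_{y_1}\cdots x_{y_t}$ over all words with $\Des y=K$. This is the Schur function of a connected ribbon. The words $y_t\cdots y_1$ are the reverse reading words of the semistandard tableaux of that ribbon.

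\begin{thm}[Solomon \cite{Sol}, Gessel \cite{Ges}]\label{Solomon}
Let $w\in\Sym_t$ have descent set $K$. The number $c_{IJ}^K$ of factorisations $w=uv$ with $\Des u=I$ and $\Des v=J$ depends only on $I,J,K$, and $r_I*r_J=\sum_Kc_{IJ}^Kr_K$.
\end{thm}

\begin{thm}[Blasiak \cite{Bla}, Lauda--Panova \cite{LP}]\label{known}
The coefficient $g(\rho,\sigma,\tau)$ is in $\SP$ on triples in which $\rho$ is a hook or has at most two rows. By conjugation, the same holds when $\rho$ has at most two columns.
\end{thm}

Here a function is in $\SP$ {\sf on} a class of inputs if it agrees there with a function in $\SP$. We use three standard facts. A nonnegative integer function computable in polynomial time is in $\SP$. The class is closed under products of polynomially many factors. It is also closed under sums over objects of polynomial size which are recognisable in polynomial time.

\section{Valleys}\label{valleys}

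We first put Littlewood's formula into a form which displays the skew shapes involved.

\begin{prop}\label{valleysum}
For $\mu\vdash s$ we have
\[
\gb(\lambda,\nu,\mu)=\sum\big\langle s_{\lambda/\alpha}\,(s_{\alpha/\delta}*s_{\beta/\delta})\,s_{\nu/\beta},\ s_\mu\big\rangle ,
\]
where the sum is over the valleys for $(\lambda,\nu,s)$.
\end{prop}

\begin{proof}
We have $\sum_\epsilon s_\epsilon^\perp s_{\lambda/\delta}\otimes s_\epsilon=\Delta s_{\lambda/\delta}=\sum_\alpha s_{\alpha/\delta}\otimes s_{\lambda/\alpha}$, and similarly for $\nu$. Substitute these in Theorem \ref{Littlewood}. The term indexed by $(\alpha,\delta,\beta)$ vanishes unless $|\alpha|=|\beta|$, and it then has degree $|\lambda|+|\nu|-|\alpha|-|\delta|$.
\end{proof}

Note that in any valley
\begin{equation}\label{sizes}
s=|\lambda/\delta|+|\nu/\beta|=|\nu/\delta|+|\lambda/\alpha| .
\end{equation}

\begin{lem}\label{criteria}
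Let $(\alpha,\delta,\beta)$ be a valley for $(\lambda,\nu,s)$ and let $k\ge1$.
\begin{enumerate}
\item We have $|(\lambda\cap\nu)/\delta|\le s-s_0$.
\item If $s<s_0+k(m+1)$, every component of either side has at most $k$ rows.
\item If $\lambda_i-\lambda_{i+k}+k\ge s$ whenever $i+k\le\ell(\lambda)$, every component of $\alpha/\delta$ has at most $k$ rows.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{sizes}, both $|\lambda/\delta|$ and $|\nu/\delta|$ are at most $s$. This gives (1).

Suppose that a component of $\alpha/\delta$ meets rows $i,\dots,i+k$. Then $\delta_j<\lambda_{j+1}$ for $i\le j<i+k$. Hence $(\lambda\cap\nu)/\delta$ has at least $m+1$ boxes in each of these $k$ rows. Under the hypothesis of (2) this contradicts (1). The same argument applies to $\beta/\delta$. Counting also one box in row $i+k$, we find that
\[
s\ge|\lambda/\delta|\ge1+\sum_{j=i}^{i+k-1}(\lambda_j-\lambda_{j+1}+1)=\lambda_i-\lambda_{i+k}+k+1 ,
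\]
which proves (3).
\end{proof}

\begin{cor}\label{contains}
Co-Pieri triples and triples of maximal depth are ribbon triples. Statements $(i)$--$(iv)$ of the introduction hold.
\end{cor}

\begin{proof}
If $s=1$, the sides have at most one box. If $s\le s_0+m$, they are horizontal strips by Lemma \ref{criteria}(2) with $k=1$. If $s=|\nu|-|\lambda|$, then \eqref{sizes} gives $|\delta|\ge|\lambda|$, so the sides are empty.

Statements $(i)$, $(ii)$ and $(iv)$ follow from parts (2), (1) and (3) of the lemma respectively. In $(iii)$, tameness follows from part (3), applied to both $\lambda$ and $\nu$. If $\lambda/\delta$ has a $2\times2$ block in rows $i$ and $i+1$, then $\delta_{i+1}\le\delta_i\le\lambda_{i+1}-2$. This forces $s\ge|\lambda/\delta|\ge d+4$.
\end{proof}

Next we separate the components. To {\sf cut} a skew shape $\eta/\theta$ into $r$ pieces is to choose partitions $\theta=\theta^0\subseteq\dots\subseteq\theta^r=\eta$; the pieces are the shapes $\theta^i/\theta^{i-1}$. Let $A$ have components $A_1,\dots,A_a$ and let $B$ have components $B_1,\dots,B_b$. A {\sf dissection} of $(A,B)$ cuts each $A_p$ into pieces $A_{p1},\dots,A_{pb}$ and each $B_q$ into pieces $B_{1q},\dots,B_{aq}$, so that $|A_{pq}|=|B_{pq}|$ for all $p,q$.

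\begin{prop}\label{dissect}
We have
\begin{equation}\label{master}
\gb(\lambda,\nu,\mu)=\sum\ \Big\langle s_{\lambda/\alpha}\,s_{\nu/\beta}\prod_{p,q}s_{\tau^{pq}},\ s_\mu\Big\rangle\ \prod_{p,q}\big\langle s_{A_{pq}}*s_{B_{pq}},\,s_{\tau^{pq}}\big\rangle .
\end{equation}
The sum is over valleys, dissections of their sides $(A,B)=(\alpha/\delta,\beta/\delta)$, and partitions $\tau^{pq}\vdash|A_{pq}|$. If $(A_p,B_q)$ satisfies one of the conditions {\rm(a)--(d)}, then $(A_{pq},B_{pq})$ satisfies the same condition.
\end{prop}

\begin{proof}
Apply \eqref{split} to the product $s_A=\prod_ps_{A_p}$. Since $\Delta$ is multiplicative, this gives
\[
s_A*s_B=\sum\prod_p\Big(s_{A_p}*\prod_qs_{B_{pq}}\Big),
\]
summed over the ways of cutting each $B_q$ into $a$ pieces. Applying \eqref{split} to each factor gives $s_A*s_B=\sum\prod_{p,q}s_{A_{pq}}*s_{B_{pq}}$, summed over dissections. Expand each factor in Schur functions and use Proposition \ref{valleysum}. The four conditions clearly pass to subsets.
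\end{proof}

\section{Latticed tableaux for ribbon triples}\label{ribbon}

The {\sf content} of the box $x=(i,j)$ is $\ct(x)=j-i$. A skew shape is a ribbon exactly when its boxes have distinct contents.

\begin{defn}
Let $(\lambda,\nu,s)$ be a ribbon triple. A {\sf valley tableau} consists of a valley, a bijection $f\colon\alpha/\delta\to\beta/\delta$, and a positive integer label $y(x)$ for each box $x$ of each of the shapes $\lambda/\alpha$, $\alpha/\delta$ and $\nu/\beta$. Its {\sf weight} is $\mu$ if each label $i$ occurs $\mu_i$ times. It is {\sf semistandard} if the following hold.
\begin{itemize}
\item[(S1)] The labels form semistandard tableaux on $\lambda/\alpha$ and on $\nu/\beta$.
\item[(S2)] Write $\ct(f(x))$ in each box $x$ of $\alpha/\delta$. These numbers increase along rows and down columns.
\item[(S3)] Write the pair $(y(x),\ct(x))$ in the box $f(x)$ of $\beta/\delta$. These pairs increase lexicographically along rows and down columns.
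\end{itemize}
Its {\sf reading word} is the concatenation of the reverse reading words of the labels on $\lambda/\alpha$, $\alpha/\delta$ and $\nu/\beta$, in that order.
\end{defn}

\begin{rmk}
A valley tableau passes from $\lambda$ to $\nu$ in $s$ labelled steps. The boxes of $\lambda/\alpha$ are removed, each box $x$ of $\alpha/\delta$ is moved to $f(x)$, and the boxes of $\nu/\beta$ are added. This description by labelled steps is modelled on \cite{BDE}, although our tableaux are not paths in the branching graph used there.
\end{rmk}

\begin{prop}\label{ribbonprop}
Let $A$ and $B$ be ribbons with $t$ boxes, and let $C$ and $C'$ be skew shapes. Then $\langle s_C\,(s_A*s_B)\,s_{C'},s_\mu\rangle$ is the number of ways to choose a bijection $f\colon A\to B$ and labels on $C$, $A$ and $C'$ such that
\begin{itemize}
\item the labels are semistandard on $C$ and on $C'$;
\item {\rm(S2)} and {\rm(S3)} hold, with $A$ and $B$ as the two sides;
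\item the reverse reading words of $C$, $A$, $C'$ concatenate to a lattice permutation of weight $\mu$.
\end{itemize}
\end{prop}

\begin{proof}
List the boxes of $A$ as $a_1,\dots,a_t$ and those of $B$ as $b_1,\dots,b_t$, by increasing content. Adjacent boxes are consecutive in these lists. Let $\mathcal D(A)$ consist of the subsets of $\{1,\dots,t-1\}$ which contain every $p$ with $a_{p+1}$ directly above $a_p$, and no $p$ with $a_{p+1}$ directly to the right of $a_p$. A filling of $A$ is semistandard exactly when its entries, listed in this order, have descent set in $\mathcal D(A)$. So $s_A=\sum_{J\in\mathcal D(A)}r_J$, and likewise for $B$. Theorem \ref{Solomon} gives
\[
s_A*s_B=\sum_Kc^Kr_K,\qquad c^K=\sum_{I\in\mathcal D(B),\ J\in\mathcal D(A)}c_{IJ}^K .
\]
Now apply Theorem \ref{LR} to each product $s_Cr_Ks_{C'}$. The required coefficient counts the triples $(S,y,T)$, each with multiplicity $c^{\Des y}$. Here $S$ and $T$ are semistandard of shapes $C$ and $C'$, and $y$ is a word of length $t$. The reverse reading word of $S$, followed by $y_t\cdots y_1$, followed by the reverse reading word of $T$, must be a lattice permutation of weight $\mu$. We give $a_p$ the label $y_p$, so that $y_t\cdots y_1$ is the reverse reading word of $A$.

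It remains to show that $c^{\Des y}$ counts the bijections $f$ satisfying (S2) and (S3). Let $w(p)$ be the lexicographic rank of $(y_p,\ct(a_p))$ among the $t$ such pairs. Then $w\in\Sym_t$ and $\Des w=\Des y$. Hence $c^{\Des y}$ is the number of $v\in\Sym_t$ with
\[
\Des v\in\mathcal D(A)\qquad\text{and}\qquad\Des(wv^{-1})\in\mathcal D(B).
\]
Define $f(a_p)=b_{v(p)}$. The first condition is (S2). The number $wv^{-1}(q)$ is the rank of the pair written in $b_q$, so the second condition is (S3).
\end{proof}

\begin{proof}[Proof of Main Theorem (1)]
Apply Proposition \ref{ribbonprop} to each term of Proposition \ref{valleysum}. The last assertion is in Corollary \ref{contains}.
\end{proof}

\section{Tame triples}\label{tame}

The {\sf Durfee size} of a partition is the number of its boxes of content $0$.

\begin{lem}\label{lines}
Let $C$ be a skew shape covered by $a$ rows and $b$ columns, and let $\rho$ be a constituent of $C$. Then $\rho$ has Durfee size at most $a+b$. If $b=0$ it has at most $a$ rows, if $a=0$ it has at most $b$ columns, and if $a=b=1$ it is a hook.
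\end{lem}

\begin{proof}
The partition $\rho$ is the shape of the rectification of a standard tableau of shape $C$. The row word of that tableau is a disjoint union of $a$ increasing and $b$ decreasing subsequences. Greene's theorem \cite{Gre} says that $\rho_1+\dots+\rho_a$ is the largest size of a union of $a$ increasing subsequences, and similarly for columns and decreasing subsequences. Therefore
\[
(\rho_1+\dots+\rho_a)+(\rho'_1+\dots+\rho'_b)\ge|\rho| .
\]
The left side counts at most $ab$ boxes twice. So at most $ab$ boxes $(i,j)$ of $\rho$ have both $i>a$ and $j>b$. This settles the cases $a=0$ and $b=0$. If the Durfee size exceeded $a+b$, there would be at least $(a+1)(b+1)$ such boxes.

Finally let $C$ be covered by row $i$ and column $j$. If $(i,j)\notin C$, then $s_C=h_ue_v$ for some $u,v$, and this is a sum of hook Schur functions. Suppose that $(i,j)\in C$. Then $C$ cannot contain both $(i-1,j)$ and $(i,j+1)$, since it would then contain $(i-1,j+1)$. Similarly it cannot contain both $(i,j-1)$ and $(i+1,j)$. So $C$ is a hook or a hook rotated by $180^\circ$, and rotation does not change $s_C$.
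\end{proof}

Kronecker coefficients are known to be computable in polynomial time when all three partitions have bounded length \cite{CDW,PP}. We need the analogue for bounded Durfee size, which is anticipated in \cite{Pan}.

\begin{lem}\label{durfee}
Fix $k$. If $\rho,\sigma,\tau\vdash n$, and $\rho$ and $\sigma$ have Durfee size at most $k$, then $g(\rho,\sigma,\tau)$ can be computed in time $n^{O(k^2)}$.
\end{lem}

\begin{proof}
Call a product {\sf elementary} if each factor is some $h_u$ or some $e_u$. By Giambelli's formula \cite[I.3]{Mac}, $s_\rho$ is a determinant of size at most $k$ whose entries are hook Schur functions
\[
s_{(a+1,1^b)}=\sum_{r=0}^b(-1)^rh_{a+1+r}e_{b-r}.
\]
So $s_\rho$ is an explicit signed sum of at most $k!\,n^k$ elementary products with at most $2k$ factors. The same holds for $s_\sigma$.

We have $h_u*h_u=e_u*e_u=h_u$ and $h_u*e_u=e_u$. By \eqref{split}, the Kronecker product of two of our elementary products is therefore a sum of elementary products with at most $4k^2$ factors. The terms are indexed by the nonnegative integer matrices whose row and column sums are the degrees of the factors. There are at most $(n+1)^{4k^2}$ such matrices.

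Each of these products can be expanded in Schur functions by repeated use of the Pieri rules. A horizontal or vertical strip has at most one box of content $0$, so every partition which occurs has Durfee size at most $4k^2$. There are at most $(n+1)^{8k^2}$ such partitions of size at most $n$. All the integers involved have polynomially many digits, and the bound follows.
\end{proof}

\begin{proof}[Proof of Main Theorem (2)]
The sum in \eqref{master} runs over objects of polynomial size which are easy to recognise. Its first factor is in $\SP$ by Theorem \ref{LR}. So it suffices to show that $\langle s_A*s_B,s_\tau\rangle$ is in $\SP$ on pairs $(A,B)$ satisfying (a), (b) or (c). For fixed $k$ these conditions can be tested in polynomial time, and we use the first which holds.

Case (a) is Proposition \ref{ribbonprop} with $C$ and $C'$ empty. In the other cases we write
\begin{equation}\label{expand}
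\langle s_A*s_B,s_\tau\rangle=\sum_{\rho,\sigma}\langle s_A,s_\rho\rangle\,\langle s_B,s_\sigma\rangle\,g(\rho,\sigma,\tau).
\end{equation}
In case (b), Lemma \ref{lines} shows that Theorem \ref{known} applies to every term in which $\rho$ and $\sigma$ are constituents. In case (c), it shows that Lemma \ref{durfee} applies to every such term.
\end{proof}

\section{Determinants and narrow triples}\label{narrow}

\subsection{The Kronecker coefficient as a norm}
Let $\lambda,\nu,\mu\vdash n$ and let $k\ge\ell(\mu)$. For $1\le i,j,a,b\le n$ let $X_{ij}$ and $Y_{ab}$ be column vectors of $k$ indeterminates. Let $Z$ be a $k\times k$ matrix of indeterminates. Order the boxes of $\lambda$ and of $\nu$ in any way, and set
\[
D(X,Y,Z)=\det\big(X_{ij}^{\mathsf T}\,Z\,Y_{ab}\big)_{(i,a)\in\lambda,\ (j,b)\in\nu}.
\]
Let $M_\mu(Z)$ be the product, over the columns of $\mu$, of the leading principal minor of $Z$ whose size is the length of that column. Both $D$ and $M_\mu$ are homogeneous of degree $n$ in $Z$.

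\begin{defn}
We put $P_{\lambda\nu\mu}(X,Y)=M_\mu(\partial/\partial Z)\,D(X,Y,Z)$. This is a polynomial with integer coefficients, homogeneous of degree $n$ in each of $X$ and $Y$.
\end{defn}

Determinants such as $D$ are familiar as semi-invariants of quivers \cite{DW,SV}, and related ones describe Littlewood--Richardson coefficients in \cite{HTW}. Our use of them rests on the next theorem. For a polynomial $p=\sum_{\mathbf u}p_{\mathbf u}x^{\mathbf u}$ in multi-index notation, put $\|p\|^2=\sum_{\mathbf u}\mathbf u!\,|p_{\mathbf u}|^2$. Recall that $H_\lambda=n!/\chi^\lambda(1)$.

\begin{thm}\label{norm}
For all $\lambda,\nu,\mu\vdash n$ we have $\|P_{\lambda\nu\mu}\|^2=H_\lambda H_\nu H_\mu^2\,g(\lambda,\nu,\mu)$.
\end{thm}

\begin{proof}
All the tensors below are real. We write $(\,,\,)$ for the bilinear form for which the standard bases are orthonormal. A tensor $t\in E^{\otimes n}$ defines a polynomial $p_t(x)=(t,x^{\otimes n})$ on $E$. Checking on basis tensors gives
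\begin{equation}\label{wick}
p_t(\partial)\,p_{t'}=\sum_{\pi\in\Sym_n}(\pi t,t').
\end{equation}
For $t=t'$ the left side is $\|p_t\|^2$. By Schur--Weyl duality, for $\ell(\rho)\le\dim E$ the highest weight vectors of weight $\rho$ in $E^{\otimes n}$ form a simple $\Sym_n$-module $L_\rho$ with character $\chi^\rho$.

\smallskip\noindent\emph{Step 1: the partitions $\lambda$ and $\nu$.}
Let $U$ and $U'$ be copies of $\mathbb R^n$, and let $(i_1,a_1),\dots,(i_n,a_n)$ be the boxes of $\lambda$. Put
\[
\omega_\lambda=\sum_{\sigma\in\Sym_n}\sgn(\sigma)\,(e_{i_{\sigma1}}\otimes\dots\otimes e_{i_{\sigma n}})\otimes(e_{a_{\sigma1}}\otimes\dots\otimes e_{a_{\sigma n}})\ \in\ U^{\otimes n}\otimes U'^{\otimes n}.
\]
This is the wedge product of the vectors $e_i\otimes e_a$ for $(i,a)\in\lambda$. So $(\omega_\lambda,\omega_\lambda)=n!$ and $(\pi,\pi)\omega_\lambda=\sgn(\pi)\omega_\lambda$. A raising operator for $GL(U)$ sends each factor $e_i\otimes e_a$ to zero or to $e_{i-1}\otimes e_a$, which is already a factor. Hence $\omega_\lambda\in L_\lambda\otimes U'^{\otimes n}$.

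It follows that the function $\pi\mapsto(\omega_\lambda,(\pi,1)\omega_\lambda)$ is a linear combination of matrix coefficients of $L_\lambda$. It is a class function, and its value at $1$ is $n!$. So it equals $H_\lambda\chi^\lambda$. Since $(\pi,\pi')=(\pi\pi'^{-1},1)(\pi',\pi')$, we obtain
\begin{equation}\label{step1}
(\omega_\lambda,(\pi,\pi')\omega_\lambda)=\sgn(\pi')\,H_\lambda\,\chi^\lambda(\pi\pi'^{-1}).
\end{equation}
Define $\omega_\nu\in V^{\otimes n}\otimes V'^{\otimes n}$ in the same way, with two more copies $V$ and $V'$ of $\mathbb R^n$.

\smallskip\noindent\emph{Step 2: the partition $\mu$.}
Let $F=\mathbb R^k$. Let $y\in L_\mu\subseteq F^{\otimes n}$ be the tensor product, over the columns of $\mu$, of the antisymmetrisation of $e_1\otimes\dots\otimes e_c$, where $c$ is the length of the column. Then $(y,Z^{\otimes n}y)=(y,y)M_\mu(Z)$. Put
\[
\eta=\frac1{(y,y)}\sum_{\pi\in\Sym_n}\pi y\otimes\pi y\ \in\ L_\mu\otimes L_\mu .
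\]
By \eqref{wick} with $E=F\otimes F$, for any vectors $u_1,\dots,u_n,v_1,\dots,v_n$ we have
\begin{equation}\label{apply}
M_\mu(\partial/\partial Z)\prod_{c=1}^nu_c^{\mathsf T}Zv_c=\big(\eta,\ (u_1\otimes\dots\otimes u_n)\otimes(v_1\otimes\dots\otimes v_n)\big).
\end{equation}
The tensor $\eta$ is invariant under the diagonal action of $\Sym_n$. By Schur's lemma it is a multiple of $\sum_rq_r\otimes q_r$, where $(q_r)$ is an orthonormal basis of $L_\mu$. Contracting the two factors shows that the multiple is $n!/\chi^\mu(1)=H_\mu$. Therefore
\begin{equation}\label{step2}
(\eta,(\pi,\pi')\eta)=H_\mu^2\,\chi^\mu(\pi\pi'^{-1}).
\end{equation}

\smallskip\noindent\emph{Step 3: the norm.}
Regard $X$ as a point of $U\otimes V\otimes F$ and $Y$ as a point of $U'\otimes V'\otimes F$. Expand $n!\,D$ as a signed sum over permutations of both the rows and the columns, and apply \eqref{apply} to each term. This gives
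\[
n!\,P_{\lambda\nu\mu}(X,Y)=\big(\omega_\lambda\otimes\omega_\nu\otimes\eta,\ X^{\otimes n}\otimes Y^{\otimes n}\big).
\]
Here the first factors of $\omega_\lambda$, $\omega_\nu$ and $\eta$ are paired with $X^{\otimes n}$, and the second factors with $Y^{\otimes n}$. Now use \eqref{wick} in the variables $X$ and in the variables $Y$, followed by \eqref{step1} and \eqref{step2}. The two signs cancel, and we find that
\[
n!^2\,\|P_{\lambda\nu\mu}\|^2=H_\lambda H_\nu H_\mu^2\sum_{\pi,\pi'}(\chi^\lambda\chi^\nu\chi^\mu)(\pi\pi'^{-1})=n!^2\,H_\lambda H_\nu H_\mu^2\,g(\lambda,\nu,\mu).\qedhere
\]
\end{proof}

The polynomial $P_{\lambda\nu\mu}$ may have exponentially many terms, but we never need to expand it.

\begin{lem}\label{evaluate}
Fix $k$. Given $\lambda,\nu,\mu\vdash n$ with $\ell(\mu)\le k$, and vectors $X_{ij},Y_{ab}$ with entries in $\ZZ[\sqrt{-1}]$, the number $P_{\lambda\nu\mu}(X,Y)$ can be computed in polynomial time.
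\end{lem}

\begin{proof}
After substitution, $D$ is a polynomial of degree $n$ in the $k^2$ entries of $Z$. We evaluate $D$ and $M_\mu$ at the $(n+1)^{k^2}$ matrices with entries in $\{0,\dots,n\}$, and recover their coefficients $D_{\mathbf u}$ and $M_{\mathbf u}$ by interpolation. Then $P_{\lambda\nu\mu}(X,Y)=\sum_{\mathbf u}\mathbf u!\,M_{\mathbf u}D_{\mathbf u}$, and this sum has at most $(n+1)^{k^2}$ terms.
\end{proof}

\begin{cor}\label{RP}
Fix $k$. On triples in which one partition has at most $k$ rows, the problems of deciding whether $g(\lambda,\nu,\mu)>0$ and whether $\gb(\lambda,\nu,\mu)>0$ are in $\RP$.
\end{cor}

\begin{proof}
By symmetry assume that $\ell(\mu)\le k$. By Theorem \ref{norm}, $g(\lambda,\nu,\mu)>0$ exactly when $P_{\lambda\nu\mu}\ne0$. A nonzero polynomial of degree $2n$ is nonzero with probability at least $1/2$ at a uniformly random point with coordinates in $\{1,\dots,4n\}$, by the Schwartz--Zippel lemma. We evaluate it there by Lemma \ref{evaluate}. For $\gb$, apply this to $(\lambda_{[n]},\nu_{[n]},\mu_{[n]})$ with $n=2(|\lambda|+|\nu|+|\mu|)$, replacing $k$ by $k+1$.
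\end{proof}

\subsection{A finite positive sum}
Let $G$ and $G'$ be independent standard real Gaussian variables. The variable $z=(G+\sqrt{-1}\,G')/\sqrt2$ satisfies $\EE\,z^u\bar z^v=\delta_{uv}u!$. So $\|p\|^2$ is the expectation of $|p|^2$ when the arguments of $p$ are independent copies of $z$. We replace this expectation by a finite sum.

\begin{lem}\label{quadrature}
In time polynomial in $n$ one can compute distinct integers $x_0,\dots,x_{2n}$ and positive integers $L,w_0,\dots,w_{2n}$ such that, with $W=\sum_jw_j$,
\[
\sum_jw_jx_j^u=W\,\EE\,(LG)^u\qquad(0\le u\le2n).
\]
\end{lem}

\begin{proof}
For real numbers $\xi=(\xi_0,\dots,\xi_{2n})$ put
\[
Q_j(\xi)=\EE\prod_{i\ne j}(G-\xi_i),\qquad R_j(\xi)=\prod_{i\ne j}(\xi_j-\xi_i).
\]
These are integer polynomials in $\xi$. If no $R_j$ vanishes, Lagrange interpolation gives $\EE\,G^u=\sum_j(Q_j/R_j)\xi_j^u$ for $u\le2n$.

Let $\xi^*$ consist of the zeros of the monic Hermite polynomial of degree $2n+1$. That polynomial has integer coefficients and distinct real zeros, and $Q_j(\xi^*)/R_j(\xi^*)>0$ because these are the weights of Gaussian quadrature. Dividing the Hermite polynomial by its linear factor at $\xi_j^*$ shows that $Q_j(\xi^*)$ and $R_j(\xi^*)$ are nonzero elements of $\ZZ[\xi^*_j]$. Each has at most $2n+1$ algebraic conjugates. These conjugates are among the $Q_i(\xi^*)$ and $R_i(\xi^*)$, so they have absolute value at most $2^{n^{O(1)}}$. Taking norms, we see that $|Q_j(\xi^*)|$ and $|R_j(\xi^*)|$ are at least $2^{-n^{O(1)}}$.

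The first derivatives of $Q_j$ and $R_j$ are bounded by $2^{n^{O(1)}}$ within distance $1$ of $\xi^*$. Hence no sign changes if we replace $\xi^*$ by a rational approximation $\xi$ correct to a suitable polynomial number of binary places. Such an approximation can be found in polynomial time. Let $L$ be a common denominator of the $\xi_j$ and put $x_j=L\xi_j$. Obtain the $w_j$ by clearing the denominators of the positive rationals $Q_j(\xi)/R_j(\xi)$.
\end{proof}

Let $\Omega$ be the set of pairs $(X,Y)$ in which the real and imaginary parts of all $2kn^2$ coordinates lie in $\{x_0,\dots,x_{2n}\}$. Let $\mathrm{wt}(X,Y)$ be the product of the $4kn^2$ corresponding weights $w_j$.

\begin{thm}\label{squares}
Let $\lambda,\nu,\mu\vdash n$ with $\ell(\mu)\le k$, and put $K_n=W^{4kn^2}(2L^2)^{2n}\,n!^4$. Then
\[
K_n\,g(\lambda,\nu,\mu)=\chi^\lambda(1)\chi^\nu(1)\chi^\mu(1)^2\sum_{(X,Y)\in\Omega}\mathrm{wt}(X,Y)\,|P_{\lambda\nu\mu}(X,Y)|^2 .
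\]
Consequently, for fixed $k$, the function $K_n\,g$ is in $\SP$ on triples in which one partition has at most $k$ rows or at most $k$ columns.
\end{thm}

\begin{proof}
The function $|P_{\lambda\nu\mu}|^2$ is a polynomial of degree at most $2n$ in each real coordinate, and it is homogeneous of degree $4n$. By Lemma \ref{quadrature}, applied to one real coordinate at a time, the sum over $\Omega$ equals $W^{4kn^2}(\sqrt2L)^{4n}\|P_{\lambda\nu\mu}\|^2$. The identity now follows from Theorem \ref{norm}. Each summand is a nonnegative integer, computable in polynomial time by Lemma \ref{evaluate}. The character degrees are given by the hook length formula. The remaining cases follow by permuting the partitions and conjugating two of them.
\end{proof}

\begin{rmk}
A normalising factor appears in a similar way in \cite{BCGHZ}, where an explicit multiple of the Kronecker coefficient is placed in the quantum counting class $\#\mathsf{BQP}$.
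\end{rmk}

\begin{proof}[Proof of Main Theorem (3)]
Put $N_k(s)=\prod_{t=1}^sK_t^{\,s}$. Suppose that $(A,B)$ satisfies (d) and $|A|=|B|=t\ge1$. By Lemma \ref{lines}, the constituents of one of the two shapes all have at most $k$ rows, or all have at most $k$ columns. So $K_t\langle s_A*s_B,s_\tau\rangle$ is in $\SP$ on such pairs, by \eqref{expand} and Theorem \ref{squares}. By Section \ref{tame}, the same is true on pairs satisfying (a), (b) or (c).

In each term of \eqref{master} there are at most $s$ nonempty pieces $A_{pq}$, and each has at most $s$ boxes. Hence $\prod K_{|A_{pq}|}$, taken over the nonempty pieces, divides $N_k(s)$. After multiplication by $N_k(s)$, each term is therefore a product of functions in $\SP$ and of this quotient, which is computable in polynomial time. Finally, positivity of a function in $\SP$ is a problem in $\NP$.
\end{proof}

\section{Examples}\label{examples}

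\subsection{Ribbon triples}

\begin{eg}
Let $\lambda=\nu=(1^2)$ and $s=2$. This triple is given at the end of \cite{BDE} as one to which the co-Pieri rule does not apply. It has two valleys.

If $\alpha=\beta=\delta=(1)$, the sides are empty. We label one removed box and one added box, and the lattice words are $11$ and $12$. If $\alpha=\beta=(1^2)$ and $\delta=\varnothing$, then (S2) forces $f$ to exchange the two boxes. By (S3) the reading word is weakly decreasing, so the only lattice word is $11$. Hence
\[
\gb((1^2),(1^2),(2))=2,\qquad\gb((1^2),(1^2),(1^2))=1 .
\]
\end{eg}

\begin{eg}
Let $\lambda=\nu=(2,1)$. The co-Pieri rule applies only for $s\le1$, while $(\lambda,\nu,s)$ is a ribbon triple for every $s$. Take $s=3$. There are four valleys with $\delta=(1)$, one for each choice of $\alpha,\beta\in\{(2),(1^2)\}$. In each of them the three labels are unconstrained, and so each contributes the lattice words $111$, $112$, $121$ and $123$.

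The remaining valley has $\delta=\varnothing$ and $\alpha=\beta=(2,1)$. Name the boxes of $(2,1)$ by their contents $-1,0,1$. By (S2) we have $f(0)=-1$, which leaves two bijections. The reading word is $y(1)\,y(0)\,y(-1)$.
\begin{itemize}
\item If $f(-1)=0$, then (S3) says that $y(-1)\le y(0)$ and $y(-1)\le y(1)$. The lattice words are $111$ and $121$.
\item If $f(1)=0$, then (S3) says that $y(1)<y(0)$ and $y(1)<y(-1)$. The only lattice word is $123$.
\end{itemize}
So $\gb((2,1),(2,1),\mu)$ equals $5$, $9$ and $5$ for $\mu=(3)$, $(2,1)$ and $(1^3)$ respectively.
\end{eg}

\subsection{A determinant for three rows}

\begin{eg}
Let $\lambda=\nu=(2,1)$, $\mu=(1^3)$ and $k=3$, so that $M_\mu=\det Z$. By \eqref{apply}, the operator $M_\mu(\partial/\partial Z)$ sends $\prod_cu_c^{\mathsf T}Zv_c$ to $\det(u_1,u_2,u_3)\det(v_1,v_2,v_3)$. Three of the six terms of $D$ contain a repeated vector and are killed. The other three give equal contributions, and
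\[
P_{\lambda\nu\mu}=3\det(X_{11},X_{12},X_{21})\,\det(Y_{11},Y_{12},Y_{21}).
\]
Thus $\|P_{\lambda\nu\mu}\|^2=9\cdot6\cdot6=324$. Since $H_\lambda H_\nu H_\mu^2=3\cdot3\cdot36=324$, we recover $g(\lambda,\nu,\mu)=1$.
\end{eg}

\subsection{Triples with a single valley}
Our last family shows what would be needed to improve the Main Theorem further. The identity below is a case of a theorem of Dvir \cite{Dvir}; compare \cite{IP}.

\begin{prop}\label{limit}
Let $\rho,\sigma,\tau\vdash t$, and put $\lambda=(t+\rho_1,\dots,t+\rho_t)$ and $\nu=(t^t,\sigma_1,\sigma_2,\dots)$. Then $\gb(\lambda,\nu,\tau)=g(\rho,\sigma,\tau)$. Consequently:
\begin{enumerate}
\item $\gb$ is in $\SP$ on all triples if and only if $g$ is;
\item $\gb$ is in $\SP$ on $k$-narrow triples if and only if $g$ is in $\SP$ on triples in which one partition has at most $k$ rows.
\end{enumerate}
\end{prop}

\begin{proof}
Here $\lambda\cap\nu=(t^t)$ and $s=s_0=t$. By Lemma \ref{criteria}(1) and \eqref{sizes}, the only valley is $(\lambda,(t^t),\nu)$. Its sides are translates of $\rho$ and $\sigma$, so the identity follows from Proposition \ref{valleysum}. The triple is $k$-narrow if $\ell(\rho)\le k$. This gives the forward implications. The converse in (1) follows from \eqref{master} and \eqref{expand}. For the converse in (2), repeat the proof of Main Theorem (3) with every $K_t$ replaced by $1$.
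\end{proof}

\end{document}
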